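\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Searching for causal associations under hidden confounding\\ with a Bessel filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper develops a method to select the causes of an outcome from observational data, controlling the false discovery rate in finite samples even if hidden confounders act on every variable in every environment. The method needs no model for the outcome, no sparsity, and no assumption that the confounders can be estimated. It requires the null variables to be independent and sub-Gaussian given the confounders, and it requires an upper bound on the confounding: dimension at most $d$, up to a remainder of mean square $\tau$ per variable. Under these conditions, a test of any single causal hypothesis can be powerless however large the sample. Nonetheless, a confounder of dimension $d$ can explain at most $d$ mutually uncorrelated associations, so a long list of discoveries can be certified as mostly causal. We also determine when this is possible at level $\alpha$. Suppose that $k$ out of $m$ variables have equal effects and explain a fraction $h^2$ of the variance in a Gaussian linear model. To find most of them, any valid procedure needs $k$ to be about $d/\alpha$ or more, $h^2$ at least of order $\tau$, and a sample size at least of order $k/h^4+k\log(em/k)/h^2$. Our method succeeds under these conditions, with the sharp constant in the first.
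\end{abstract}

\section{Introduction}

Large observational studies report many associations, and one would like to know how many of them are causal. Knockoffs~\cite{bc,candes} control the false discovery rate~\cite{bh} for hypotheses of conditional independence, but a variable can be conditionally associated with an outcome only because both depend on something that was not measured. Li, Sesia, Romano, Cand\`es and Sabatti~\cite{li} addressed this by testing whether an association holds in several environments. Their discoveries are causal provided that every non-causal variable is free of confounding in at least one environment. This condition fails as soon as a common confounder, such as ancestry, is present in all of them.

The other standard approach is to estimate the confounders from the variables themselves, for example by principal components~\cite{price}. Its guarantees need the confounders to affect enough variables to be recovered. A confounder that affects few variables, or affects them weakly, is missed and can still produce significant associations. In the extreme case it affects a single variable, and then its effect cannot be told from a causal one. For this reason, having many potential causes does not identify their individual effects~\cite{damour,ogburn}.

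This paper shows that the false discovery rate can be controlled all the same. If many variables owe their associations to a few confounders, then they must be correlated with one another. Causes need not be. Hence a list of associated and nearly uncorrelated variables must consist mostly of causes, although we cannot say which of its members are the exceptions.

We turn this observation into three results. First, a trimmed version of Bessel's inequality bounds the number of false discoveries in any list, in finite samples, through one eigenvalue of an observed Gram matrix (Theorem~\ref{th:fdr}). Second, the resulting filter finds almost all of $k$ effects with total variance $h^2$ once the sample size is of order
\begin{equation}\label{eq:rate}
\frac{k}{h^4}+\frac{k\log(em/k)}{h^2},
\end{equation}
where $m$ is the number of variables (Theorem~\ref{th:power}). Third, no valid procedure can do better, even on data that happen to be unconfounded (Theorem~\ref{th:lower}). The second term in~\eqref{eq:rate} is the usual cost of variable selection. The first is the cost of ruling out hidden confounding, and it leaves the order of the sample size unchanged when $h^2\log(em/k)$ is bounded below.

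The paper is organized as follows. Section~\ref{sec:problem} states the problem, and Section~\ref{sec:bessel} proves the inequality on which the method rests. Section~\ref{sec:methods} develops the filter. Section~\ref{sec:power} establishes its power and the matching lower bounds. Section~\ref{sec:gwas} interprets the assumptions for genetic studies, and Section~\ref{sec:discussion} discusses limitations. The theorems are proved in the appendix.

\subsection*{Related work}

Our starting point is~\cite{li}, which builds on invariant prediction~\cite{peters}. Finite-sample causal guarantees are available in genetics when the genotypes of parents are observed~\cite{trio}, and knockoffs can account for population structure given an accurate model of the genotypes~\cite{sesia}. We use neither.

Methods based on factor models~\cite{price,leek,cate,ddl,sun} adjust for latent confounders. Their theoretical guarantees are asymptotic, and rely on factors that are strong or dense, usually together with sparse effects. Our independence assumption is essentially that of the deconfounder~\cite{wangblei}, whose lack of identification was pointed out in~\cite{damour,ogburn}. Later work restores identification through an identifiable factor model with auxiliary variables or null treatments~\cite{miaonull}, or bounds individual effects by sensitivity analysis~\cite{zheng}. Rank constraints can test individual causal hypotheses when proxies reveal all states of a discrete confounder~\cite{miao,mazaheri}. Here the bound $d$ may be loose and the confounders may be undetectable. To our knowledge, no earlier method controls the causal false discovery rate uniformly over such a class, and the rate~\eqref{eq:rate} is new.

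Some of our ingredients have precedents. Geneticists know that correlation between trait-associated variants on different chromosomes signals stratification or assortative mating~\cite{yengo}, and the spectrum of the covariates has been used to measure confounding in~\cite{janzing}. For $d=0$, Lemma~\ref{lem:bessel} is a spectral form of the Boas--Bellman inequality~\cite{boas,bellman}, and its trace argument is related to Welch's bound~\cite{welch}. Our guarantee is simultaneous in the sense of~\cite{goeman}. One of our lower bounds uses the second-moment calculation for spiked covariance matrices, as in~\cite{berthet}.

\section{Causal hypotheses under hidden confounding}\label{sec:problem}

We observe variables $X\in\R^{n\times m}$ and outcomes $Y\in\R^n$ for $n$ individuals, who may come from several environments. Write $X_j$ for the $j$-th column and $X_T$ for the columns in a set $T$. The motivating structural model has an arbitrary hidden object $H$, given which the entries of $X$ are independent, and
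\begin{equation}\label{eq:sem}
Y=f(H,X,V).
\end{equation}
Here $f$ is unknown and $V$ is independent noise. Variable $j$ is \emph{null} if $f$ does not depend on $X_j$; this is the sharp causal null hypothesis considered in~\cite{li}. Let $\cN$ be the set of null variables. For a selected set $R$, put $\FDP(R)=|R\cap\cN|/\max(|R|,1)$. The false discovery rate is $\E[\FDP(R)]$.

Some restriction on $H$ is needed, since $H=X$ explains any data without causal effects. We use only the following one, in which $d\ge0$ is an integer and $\tau\ge0$.

\begin{assumption}[Confounding of size $(d,\tau)$]\label{as:main}
There is a $\sigma$-field $\cG$, with respect to which $Y$ and the non-null columns of $X$ are measurable, such that the following hold almost surely.
\begin{enumerate}
\item[(a)] Given $\cG$, the entries $X_{ij}$ with $j\in\cN$ are independent, with means $\Pi_{ij}$, and $\E[e^{u(X_{ij}-\Pi_{ij})}\mid\cG]\le e^{u^2/2}$ for all $u\in\R$.
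\item[(b)] There is a subspace $\cU\subseteq\R^n$ of dimension at most $d$, which may depend on $\cG$, such that $\operatorname{dist}(\Pi_j,\cU)^2\le\tau n$ for every $j\in\cN$.
\end{enumerate}
\end{assumption}

In model~\eqref{eq:sem}, take $\cG$ to be generated by $H$, $V$ and the non-null columns. Part (a) then only fixes the scale of the noise; it holds for any variables with values in $[0,2]$, such as genotypes. Part (b) holds with $\tau=0$ if each individual belongs to one of $d$ hidden classes, or if $\Pi_{ij}$ is linear in $d$ hidden factors with arbitrary loadings. With $\tau>0$ it also allows confounders of unlimited dimension, as long as they explain little of each variable.

The assumption places no restriction on the distribution of $H$ or $Y$. Outcomes may depend on one another, and individuals may be sampled according to their outcomes, their hidden states or their causal variables. Null variables may even be shifted by a common function of the outcome, at the cost of one dimension. Thus the assumption covers versions of all three difficulties raised in~\cite{li}: unmeasured variables, biased sampling and network effects.

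Consistency across environments does not suffice in this setting. Suppose that, for each individual, $X_j=C+E_j$ and $Y=C+\varepsilon$, with independent Gaussian terms, $\Var(E_j)=1$, and $\Var(C)>0$ depending on the environment. Assumption~\ref{as:main} holds with $(d,\tau)=(1,0)$, and no variable is causal. Yet in each environment the regression of $Y$ on $X$ has all coefficients equal to $\Var(C)/(1+m\Var(C))$, so every variable is consistently associated with $Y$.

\section{From uncorrelated associations to causal inferences}\label{sec:bessel}

\subsection{Individual hypotheses cannot be tested}

\begin{prop}\label{prop:untestable}
Suppose $X$ has independent standard normal entries and $Y=f(X,V)$. For any set $T$ of at most $d$ variables, there is a model of the form~\eqref{eq:sem} with the same law of $(X,Y)$ that satisfies Assumption~\ref{as:main} with size $(d,0)$, and whose null set is $\cN\cup T$.
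\end{prop}
\begin{proof}
Let $H$ equal $X_T$, and let $Y$ read these values from $H$ instead of from $X$. Then $\Pi_j=X_j$ for $j\in T$, and $\Pi_j=0$ for the other null variables.
\end{proof}

Hence, if $d\ge1$, a valid level-$\alpha$ test of one variable has power at most $\alpha$ on such data. Methods that work by first computing a valid p-value for each causal hypothesis therefore have nothing to work with.

\subsection{A trimmed Bessel inequality}

The number $d$ in Proposition~\ref{prop:untestable} is exactly the limit of what can be hidden. For a symmetric matrix $A$, let $\off(A)$ be $A$ with its diagonal set to zero. Its trace vanishes, so $\lambda_{\max}(\off(A))\ge0$.

\begin{lemma}\label{lem:bessel}
Let $p_1,\dots,p_s$ be vectors in a real Hilbert space, each within squared distance $\Delta$ of a subspace $\cU$ of dimension at most $d$. Let $G$ be their Gram matrix and $\Lambda=\lambda_{\max}(\off(G))$. For every unit vector $y$ there is a set $J$ of at most $d$ indices such that
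\[
\sum_{j\notin J}\ip{y}{p_j}^2\le\Lambda+\Delta .
\]
\end{lemma}
\begin{proof}
Let $u_j$ be the projection of $p_j$ on $\cU$, and fix $\theta>\Lambda+\Delta$. Since $|p_j|^2\le|u_j|^2+\Delta$, we have $G\preceq D:=\operatorname{diag}(\theta+|u_j|^2)$. The operator $\sum_j p_j\otimes p_j/(\theta+|u_j|^2)$ has the same nonzero eigenvalues as $D^{-1/2}GD^{-1/2}$, so it is at most the identity. Put $w_j=|u_j|^2/(\theta+|u_j|^2)\in[0,1]$. Taking the trace of the operator over $\cU$, and then evaluating its quadratic form at $y$, gives
\[
\sum_j w_j\le d,\qquad \sum_j(1-w_j)\ip{y}{p_j}^2\le\theta .
\]
Among all $w\in[0,1]^s$ with sum at most $d$, the second sum is smallest when $w$ is the indicator of the set $J$ of the $\min(d,s)$ largest terms $\ip{y}{p_j}^2$. Now let $\theta$ decrease to $\Lambda+\Delta$.
\end{proof}

The point is that the lengths of the $p_j$, which will be unobservable, do not appear in the bound. Its meaning is clearest at the level of a population.

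\begin{prop}\label{prop:population}
Let $X_1,\dots,X_m,Y$ be square-integrable random variables with $\Var(Y)=1$. Suppose that, given $H$, the null variables are uncorrelated with each other and with $Y$. Suppose also that each $p_j=\E[X_j\mid H]-\E X_j$, $j\in\cN$, is within squared $L^2$ distance $\tau$ of a common space of dimension at most $d$. If $|\Cov(X_j,Y)|\ge b>0$ for all $j\in R$, then
\[
|R\cap\cN|\le d+\frac{\tau+\lambda_{\max}(\off(\Cov(X_R)))}{b^2}.
\]
\end{prop}
\begin{proof}
For distinct nulls $j$ and $l$, we have $\Cov(X_j,X_l)=\ip{p_j}{p_l}$ and $\Cov(X_j,Y)=\ip{p_j}{Y-\E Y}$. Apply Lemma~\ref{lem:bessel} to the nulls in $R$. Passing to a principal submatrix cannot increase $\lambda_{\max}$.
\end{proof}

In particular, if $\tau=0$, then among any mutually uncorrelated variables that are correlated with $Y$, all but $d$ are causal. This holds for every outcome mechanism.

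\section{Methods}\label{sec:methods}

The \emph{Bessel filter} takes as input the bounds $(d,\tau)$, the level $\alpha$, and a number $\delta\in(0,\alpha)$. Divide the individuals in advance into two groups, indicated by superscripts $(1)$ and $(2)$. Steps 1 and 2 may also use any $\cG$-measurable side information, such as environment labels or untested variables.

\begin{enumerate}
\item \emph{Proposal.} Use the first group to choose a set $S$ of $s\ge1$ candidate variables. Any method is allowed, including the multi-environment knockoff filter.
\item \emph{Adjustment.} Without looking at $X^{(2)}_S$, choose an orthogonal projection $Q$ acting on the individuals of the second group, and a unit vector $y$ in its range. Typically $Q$ removes environment means and principal components of other variables, and $y=QY^{(2)}/|QY^{(2)}|$.
\item \emph{Statistics.} Compute
\[
z_j=\ip{y}{X^{(2)}_j}\quad(j\in S),\qquad
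\hat\Lambda=\lambda_{\max}\Big(\off\big(X_S^{(2)\top}QX_S^{(2)}\big)\Big),\qquad
M=\max_{j\in S}|QX^{(2)}_j| .
\]
With $x=\log(3/\delta)$, set
\begin{equation}\label{eq:B}
\omega=4x+2\sqrt{x\big(n+2(M+\sqrt{2x})^2\big)},\qquad
B=\Big(\sqrt{\hat\Lambda+\tau n+\omega}+\sqrt s+\sqrt{8x}\Big)^2 .
\end{equation}
\item \emph{Filter.} Let $R(t)=\{j\in S:|z_j|\ge t\}$. Report the largest set $\hat R=R(t)$, over $t>0$, such that
\begin{equation}\label{eq:filter}
d+B/t^2\le(\alpha-\delta)\,|R(t)| ,
\end{equation}
or the empty set if there is none.
\end{enumerate}

\begin{theorem}[Causal false discovery rate control]\label{th:fdr}
Under Assumption~\ref{as:main}, with probability at least $1-\delta$,
\begin{equation}\label{eq:posthoc}
|R\cap\cN|\le d+\frac{B}{\min_{j\in R}z_j^2}\qquad\text{for all nonempty }R\subseteq S .
\end{equation}
Consequently $\P[\FDP(\hat R)>\alpha-\delta]\le\delta$ and $\E[\FDP(\hat R)]\le\alpha$.
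\end{theorem}

The proof is in Appendix~\ref{app:fdr}. It needs no uniform estimate of the Gram matrix. It only has to show that $\hat\Lambda$ is not too small, and for this a single test vector, unknown to the analyst, is enough.

The adjustment in Step 2 does not have to be correct. Confounding that it leaves behind either raises $\hat\Lambda$ or is paid for by $d$ and $\tau$. Thus the adjustment affects only the power, much as the choice of statistics does for knockoffs.

By a union bound, one may run the filter several times, dividing $\delta$ among the runs but keeping the factor $\alpha-\delta$ in~\eqref{eq:filter}, and report the longest list. This allows a search over $s=1,2,4,\dots$, or over environments. In the latter case, one environment in which the candidates are strongly associated with $Y$ and weakly correlated with each other is sufficient. Unlike the absence of confounding, this property can be seen in the data.

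\section{The sample size needed for causal inferences}\label{sec:power}

\subsection{Power of the filter}

To study power, consider the model
\begin{equation}\label{eq:linear}
X=\Pi+E,\qquad Y=E\beta+g+\sqrt{1-|\beta|^2}\,\varepsilon,\qquad|\beta|\le1 .
\end{equation}
Here $E$ and $\varepsilon$ have independent standard normal entries, and the confounding terms $(\Pi,g)$ are independent of them. Equivalently, $Y$ is linear in $X$ with coefficients $\beta$, plus the hidden term $g-\Pi\beta$ and noise.

Let $n$ be even, and use two groups of equal size. Let $Q_1$ and $Q_2$ be adjustment projections for the two groups, chosen independently of $(E,\varepsilon)$. We condition on $(\Pi,g,Q_1,Q_2)$. Take $S$ to be the $s$ variables with the largest $|\ip{X_j^{(1)}}{Q_1Y^{(1)}}|$, and take $Q=Q_2$ and $y=QY^{(2)}/|QY^{(2)}|$.

\begin{theorem}[Power]\label{th:power}
For all $\alpha,\eta\in(0,1)$ there are $c,C>0$ with the following property. Suppose at least $k\ge1$ coefficients satisfy $|\beta_j|\ge b>0$, and put $h^2=kb^2$. Assume
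\begin{equation}\label{eq:conditions}
d\le(1-\eta)\alpha k,\qquad\tau\le ch^2,\qquad n\ge C\Big(\frac{k}{h^4}+\frac{k\log(em/k)}{h^2}\Big),
\end{equation}
and, for $\ell=1,2$,
\begin{equation}\label{eq:residual}
\operatorname{rank}(Q_\ell)\ge n/4,\qquad|Q_\ell g^{(\ell)}|^2\le n,\qquad\max_{|T|\le2k}\|Q_\ell\Pi^{(\ell)}_T\|^2\le c\,nh^2 .
\end{equation}
Then, with probability at least $1-\eta$, the filter with $\delta=\eta\alpha/4$ and any $s\in[k,2k]$ reports at least $(1-\eta)k$ variables with $\beta_j\ne0$.
\end{theorem}

The proof is in Appendix~\ref{app:power}. Condition~\eqref{eq:residual} holds with $Q_\ell=I$ if there is no confounding. It can also be met by principal components when the loadings are random, with no condition on the strength of the factors.

\begin{prop}\label{prop:pca}
Let $\Pi=AL$ for any $A\in\R^{n\times d}$, and suppose we observe untested variables $X^0=AL^0+E^0$ with $m_0\ge n$ columns. Here $L$, $L^0$ and $E^0$ have independent standard normal entries. Let $Q_\ell$ remove the $d$ leading left singular vectors of the rows of $X^0$ in group $\ell$. If~\eqref{eq:conditions} holds with $C$ large enough, the first and third conditions in~\eqref{eq:residual} hold with probability at least $1-\eta$.
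\end{prop}
\begin{proof}
The rank is $n/2-d\ge n/4$. Fix a group and drop its index. Then
\[
\|QAL^0\|\le\|QX^0\|+\|E^0\|=\sigma_{d+1}(X^0)+\|E^0\|\le2\|E^0\|,
\]
because $AL^0$ has rank at most $d$. By fact (F2) in the appendix, $\|E^0\|\le3\sqrt{m_0}$ and $\sigma_{d}(L^0)\ge\sqrt{m_0}/2$, except with probability at most $\eta/4$. Hence $\|QA\|\le12$. There are at most $(em/k)^{2k}$ sets of size $\min(2k,m)$. By (F2) and a union bound, $\max_{|T|\le2k}\|L_T\|^2\le C_0k\log(em/k)$ except with probability at most $\eta/2$, where $C_0$ depends only on $\eta$. Finally, $144\,C_0k\log(em/k)\le c\,nh^2$ if $C$ is large enough.
\end{proof}

\subsection{No valid procedure can do better}

Call a possibly randomized procedure \emph{valid} if its false discovery rate is at most $\alpha$ in every model~\eqref{eq:sem} satisfying Assumption~\ref{as:main} with size $(d,\tau)$. Our lower bounds concern its behavior on the most favorable data. For a set $K$ of $k$ variables, let $P_K$ be model~\eqref{eq:linear} with $\Pi=0$, $g=0$ and $\beta_j=b\,1\{j\in K\}$, where $b>0$.

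\begin{theorem}[Limits of causal discovery]\label{th:lower}
Let $d\ge1$, $\tau\le1$ and $h^2=kb^2\le1/8$. The output $R$ of any valid procedure satisfies the following, for every $K$.
\begin{enumerate}
\item[(i)] $P_K(R\ne\emptyset)\le\alpha\max(1,k/d)$.
\item[(ii)] If $k_0=\min\{k,\lfloor\tau/(4b^2)\rfloor\}\ge1$, then $P_K(R\ne\emptyset)\le(k/k_0)(\alpha+ke^{-n/7})$.
\item[(iii)] $P_K(R\ne\emptyset)\le2\alpha+6\sqrt{nh^4/k}$.
\end{enumerate}
Moreover, if $K$ is uniformly random,
\begin{enumerate}
\item[(iv)] $\displaystyle\frac{\E|R\cap K|}{k}\le2\alpha+\frac{2+nh^2/k}{\log(1+m/k)}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Part (i) and Theorem~\ref{th:power} show that power can approach one when $\alpha k/d$ exceeds one by any fixed margin, and cannot when it falls short of one. Part (ii) shows that $h^2$ must be at least of order $\tau$. Part (iii) needs only a single hidden factor. It creates the associations of about half of the variables in $K$ and weakens those of the others, and the resulting correlations have both signs and are hard to detect. Part (iv) is a standard information bound.

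\begin{corollary}\label{cor:rate}
Fix $\alpha\le1/4$. Suppose $1\le d\le\alpha k/2$, $h^2\le1/8$ and $\tau\le ch^2$, with $c$ depending only on $\alpha$. The smallest sample size at which some valid procedure has $\E|R\cap K|\ge0.9k$ under every $P_K$ is~\eqref{eq:rate}, up to factors depending only on $\alpha$.
\end{corollary}
\begin{proof}
The upper bound follows from Theorem~\ref{th:fdr} and Theorem~\ref{th:power} with $\eta=0.05$. For the lower bound, suppose $n$ is at most $c'$ times the larger term in~\eqref{eq:rate}. If this is the first term, part (iii) bounds the power by $1/2+6\sqrt{c'}$. Otherwise $\log(em/k)\ge h^{-2}\ge8$, and part (iv) bounds the power by $1/2+2/7+8c'/7$. Both bounds are below $0.9$ for small $c'$.
\end{proof}

\section{Genome-wide association studies}\label{sec:gwas}

The main concern in~\cite{li} is that a typed marker may be associated with a trait because of an untyped variant elsewhere. To see how our results apply, divide the genome into segments and let $X_j$ be a marker from segment $j$. Call $j$ null if its segment contains no causal variant, typed or not. Suppose that unrelated individuals follow hidden Markov models, as in~\cite{li}, and let $H$ contain their ancestries and their latent states at the cuts between segments. Given $H$, the segments are independent. Part (a) of Assumption~\ref{as:main} then holds with $\cG$ generated by $H$, $V$ and all variants in the non-null segments.

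The mean of a marker given $H$ has two components. The first is determined by ancestry, and $d$ bounds its dimension. The second is predictable from the states at the cuts, and $\tau$ bounds its mean square. This component is small if recombination separates the marker from the ends of its segment. Given such bounds, Theorem~\ref{th:fdr} controls the proportion of reported segments that contain no causal variant. It does so without the parameters of the Markov model, and without any population in which the confounding disappears.

\section{Discussion}\label{sec:discussion}

\textbf{What many causes identify.} Many conditionally independent variables do not identify any one causal effect. They can identify an upper bound on the proportion of non-causal variables in a long list, which is what false discovery rate control requires. Multiplicity, usually a cost, is here what makes the inference possible.

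\medskip\noindent\textbf{Limitations.} The bounds $(d,\tau)$ must come from outside the data, as Proposition~\ref{prop:untestable} shows, although~\eqref{eq:posthoc} can be reported for a range of values. The filter makes no discoveries unless it can make more than $d/\alpha$ of them. It detects only variables that are correlated with the adjusted outcome. Its validity holds for every outcome mechanism, but its optimality is proved for Gaussian linear models and fixed $\alpha$. The results are theoretical, and we have not evaluated the method on data.

\medskip\noindent\textbf{Open problems.} We have not determined the best constant in~\eqref{eq:rate} or its dependence on $\alpha$. Replacing $\hat\Lambda$ by an eigenvalue restricted to small subsets may improve that dependence, at a computational cost. It would also be useful to avoid splitting the sample, and to allow local dependence of unknown pattern among the null variables.

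\begin{thebibliography}{99}\small
\bibitem{bc} R. F. Barber and E. Cand\`es. Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43, 2015.
\bibitem{candes} E. Cand\`es, Y. Fan, L. Janson and J. Lv. Panning for gold: model-X knockoffs for high dimensional controlled variable selection. \emph{J. R. Stat. Soc. B} 80, 2018.
\bibitem{bh} Y. Benjamini and Y. Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B} 57, 1995.
\bibitem{li} S. Li, M. Sesia, Y. Romano, E. Cand\`es and C. Sabatti. Searching for consistent associations with a multi-environment knockoff filter. arXiv:2106.04118, 2021.
\bibitem{price} A. L. Price et al. Principal components analysis corrects for stratification in genome-wide association studies. \emph{Nat. Genet.} 38, 2006.
\bibitem{damour} A. D'Amour. On multi-cause approaches to causal inference with unobserved confounding: two cautionary failure cases and a promising alternative. \emph{AISTATS}, 2019.
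\bibitem{ogburn} E. L. Ogburn, I. Shpitser and E. J. Tchetgen Tchetgen. Comment on ``Blessings of multiple causes''. \emph{J. Am. Stat. Assoc.} 114, 2019.
\bibitem{peters} J. Peters, P. B\"uhlmann and N. Meinshausen. Causal inference by using invariant prediction: identification and confidence intervals. \emph{J. R. Stat. Soc. B} 78, 2016.
\bibitem{trio} S. Bates, M. Sesia, C. Sabatti and E. Cand\`es. Causal inference in genetic trio studies. \emph{Proc. Natl. Acad. Sci. U.S.A.} 117, 2020.
\bibitem{sesia} M. Sesia, S. Bates, E. Cand\`es, J. Marchini and C. Sabatti. False discovery rate control in genome-wide association studies with population structure. \emph{Proc. Natl. Acad. Sci. U.S.A.} 118, 2021.
\bibitem{leek} J. T. Leek and J. D. Storey. Capturing heterogeneity in gene expression studies by surrogate variable analysis. \emph{PLoS Genet.} 3, 2007.
\bibitem{cate} J. Wang, Q. Zhao, T. Hastie and A. B. Owen. Confounder adjustment in multiple hypothesis testing. \emph{Ann. Statist.} 45, 2017.
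\bibitem{ddl} Z. Guo, D. \'Cevid and P. B\"uhlmann. Doubly debiased lasso: high-dimensional inference under hidden confounding. \emph{Ann. Statist.} 50, 2022.
\bibitem{sun} Y. Sun, L. Ma and Y. Xia. A decorrelating and debiasing approach to simultaneous inference for high-dimensional confounded models. \emph{J. Am. Stat. Assoc.} 119, 2024.
\bibitem{wangblei} Y. Wang and D. M. Blei. The blessings of multiple causes. \emph{J. Am. Stat. Assoc.} 114, 2019.
\bibitem{miaonull} W. Miao, W. Hu, E. L. Ogburn and X.-H. Zhou. Identifying effects of multiple treatments in the presence of unmeasured confounding. \emph{J. Am. Stat. Assoc.} 118, 2023.
\bibitem{zheng} J. Zheng, A. D'Amour and A. Franks. Copula-based sensitivity analysis for multi-treatment causal inference with unobserved confounding. arXiv:2102.09412, 2021.
\bibitem{miao} W. Miao, Z. Geng and E. J. Tchetgen Tchetgen. Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika} 105, 2018.
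\bibitem{mazaheri} B. Mazaheri, S. Gordon, Y. Rabani and L. Schulman. Causal discovery in mixtures of populations. arXiv:2311.07454.
\bibitem{yengo} L. Yengo et al. Imprint of assortative mating on the human genome. \emph{Nat. Hum. Behav.} 2, 2018.
\bibitem{janzing} D. Janzing and B. Sch\"olkopf. Detecting confounding in multivariate linear models via spectral analysis. \emph{J. Causal Inference} 6, 2018.
\bibitem{boas} R. P. Boas. A general moment problem. \emph{Amer. J. Math.} 63, 1941.
\bibitem{bellman} R. Bellman. Almost orthogonal series. \emph{Bull. Amer. Math. Soc.} 50, 1944.
\bibitem{welch} L. R. Welch. Lower bounds on the maximum cross correlation of signals. \emph{IEEE Trans. Inf. Theory} 20, 1974.
\bibitem{goeman} J. J. Goeman and A. Solari. Multiple testing for exploratory research. \emph{Statist. Sci.} 26, 2011.
\bibitem{berthet} Q. Berthet and P. Rigollet. Optimal detection of sparse principal components in high dimension. \emph{Ann. Statist.} 41, 2013.
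\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{ds} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol. I, 2001.
\bibitem{hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Am. Stat. Assoc.} 58, 1963.
\end{thebibliography}

\appendix
\section{Additional proofs}

We use three standard facts.
\begin{itemize}
\item[(F1)] If $\log\E e^{\lambda Z}\le\lambda^2\nu/(1-2\lambda)$ for $0\le\lambda<1/2$, then $\P[Z>2\sqrt{\nu x}+2x]\le e^{-x}$ for all $x>0$~\cite[Section 2.4]{blm}.
\item[(F2)] For an $r\times s$ standard Gaussian matrix with $r\ge s$, all $s$ singular values lie within $\sqrt s+u$ of $\sqrt r$ with probability at least $1-2e^{-u^2/2}$~\cite[Theorem II.13]{ds}.
\item[(F3)] If $\E e^{u\zeta}\le e^{u^2\sigma^2/2}$ for all $u$, then $\E e^{\lambda\zeta^2}\le(1-2\lambda\sigma^2)^{-1/2}$ for $0\le2\lambda\sigma^2<1$. This follows by integrating the hypothesis over $u\sim N(0,2\lambda)$.
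\end{itemize}

\subsection{Causal false discovery rate control}\label{app:fdr}

\begin{proof}[Proof of Theorem~\ref{th:fdr}]
Condition on $\cG$ and on the first group, which fixes $S$. Then condition on the columns outside $S$ in the second group, which fixes $Q$ and $y$. Drop the superscript $(2)$ and put $S_0=S\cap\cN$, which we may assume is nonempty. The vectors $E_j=X_j-\Pi_j$, $j\in S_0$, remain independent and satisfy
\begin{equation}\label{eq:subg}
\E e^{\ip{u}{E_j}}\le e^{|u|^2/2}\quad\text{for every vector }u .
\end{equation}
Let $p_j=Q\Pi_j$. Restricting rows and applying $Q$ are linear contractions, so the $p_j$ lie within squared distance $\tau n$ of a subspace of dimension at most $d$. Let $G$ be their Gram matrix, let $\Lambda=\lambda_{\max}(\off(G))$, and let $v\in\R^{S_0}$ be a corresponding unit eigenvector. Put $D^2=\sum_jv_j^2|p_j|^2$. All of these quantities are fixed by the conditioning. We now give three bounds, each of which fails with probability at most $e^{-x}=\delta/3$.

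\emph{The observed eigenvalue.} We have $\hat\Lambda\ge F:=\sum_{j\ne l}v_jv_l\ip{QX_j}{QX_l}$. The function $F$ is affine in each $E_j$ separately. By~\eqref{eq:subg}, replacing the $E_j$ one at a time by independent standard Gaussian vectors can only increase $\E e^{-\lambda F}$.

After this replacement, use an orthonormal basis of the range of $Q$, which has dimension $r\le n$, to write $F=\sum_{i=1}^r\xi_i^\top A\xi_i$. Here the $\xi_i\sim N(\pi_i,I)$ are independent, $\pi_i$ collects the $i$-th coordinates of the $p_j$, and $A=\off(vv^\top)$. Note that $\|A\|\le\|A\|_F\le1$ and that $F$ has mean $\Lambda$. For $\xi\sim N(\mu,1)$ and $|\theta|<1/2$,
\[
\log\E e^{\theta(\xi^2-1-\mu^2)}=-\tfrac12\log(1-2\theta)-\theta+\frac{2\theta^2\mu^2}{1-2\theta}\le\frac{\theta^2(1+2\mu^2)}{1-2|\theta|}.
\]
Diagonalizing $A$ therefore gives, for $0\le\lambda<1/2$,
\[
\log\E e^{-\lambda(F-\Lambda)}\le\frac{\lambda^2}{1-2\lambda}\Big(n+2\sum_i|A\pi_i|^2\Big).
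\]
Splitting $G$ into its off-diagonal and diagonal parts shows that $|\sum_{l\ne j}v_lp_l|^2\le\Lambda+D^2$ for each $j$. Hence
\[
\sum_i|A\pi_i|^2=\sum_jv_j^2\Big|\sum_{l\ne j}v_lp_l\Big|^2\le\Lambda+D^2 .
\]
The bound on the moment generating function also holds for the original noise, so (F1) yields
\begin{equation}\label{eq:ev1}
\Lambda\le\hat\Lambda+2x+2\sqrt{x(n+2D^2)}+2\sqrt{2x\Lambda}.
\end{equation}

\emph{The diagonal term.} We have $\sum_jv_j^2\ip{p_j}{QX_j}=D^2+\sum_jv_j^2\ip{p_j}{E_j}$. The last sum is sub-Gaussian with variance proxy $\sum_jv_j^4|p_j|^2\le D^2$, so it is at least $-D\sqrt{2x}$ except with probability $e^{-x}$. By the Cauchy--Schwarz inequality, the left side is at most $M\sum_jv_j^2|p_j|\le MD$. Thus
\begin{equation}\label{eq:ev2}
D\le M+\sqrt{2x}.
\end{equation}

\emph{The association statistics.} Since $y$ is in the range of $Q$, we have $z_j=\ip{y}{p_j}+\zeta_j$ with $\zeta_j=\ip{y}{E_j}$. The $\zeta_j$ are independent with variance proxy one. By (F3) and (F1),
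\begin{equation}\label{eq:ev3}
\sum_{j\in S_0}\zeta_j^2\le s+2\sqrt{sx}+2x\le(\sqrt s+\sqrt{2x})^2 .
\end{equation}

Suppose all three bounds hold. By~\eqref{eq:ev1} and~\eqref{eq:ev2}, $(\sqrt\Lambda-\sqrt{2x})^2\le\hat\Lambda+\omega$. The triangle inequality in $\R^2$ then gives
\[
\sqrt{\Lambda+\tau n}\le\sqrt{2x}+\sqrt{\hat\Lambda+\tau n+\omega}.
\]
Lemma~\ref{lem:bessel} and~\eqref{eq:ev3} now provide a set $J$ with $|J|\le d$ and
\[
\Big(\sum_{j\in S_0\setminus J}z_j^2\Big)^{1/2}\le\sqrt{\Lambda+\tau n}+\sqrt s+\sqrt{2x}\le\sqrt B .
\]
This implies~\eqref{eq:posthoc}. On this event,~\eqref{eq:filter} gives $\FDP(\hat R)\le\alpha-\delta$. Since $\FDP\le1$ always, the false discovery rate is at most $\alpha$.
\end{proof}

\subsection{Power}\label{app:power}

\begin{proof}[Proof of Theorem~\ref{th:power}]
Put $\epsilon=\eta/16$. Note that $h^2\le|\beta|^2\le1$, so $n\ge Ck$.

\emph{The statistics in one group.} Fix a group, drop its index, and let $y=QY/|QY|$ and $z=X^\top y\in\R^m$. The vector $W=Y-g$ is standard Gaussian. Gaussian regression gives $E=W\beta^\top+\tilde E$, where $\tilde E$ is independent of $W$ and has independent $N(0,I-\beta\beta^\top)$ rows. Therefore
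\[
z=\kappa\beta+a+\zeta,\qquad\kappa=\ip{W}{y},\quad a=\Pi^\top y,\quad\zeta=\tilde E^\top y,
\]
and each $\zeta_j$ is centered normal with variance at most one.

Let $r=\operatorname{rank}(Q)\in[n/4,n/2]$. By Chebyshev's inequality, $r/2\le|QW|^2\le2r$ and $|\ip{W}{Qg}|\le r/4$, except with probability at most $\epsilon$ when $C$ is large. Then
\[
\kappa=\frac{|QW|^2+\ip{W}{Qg}}{|Q(W+g)|}\ge\frac{n/16}{2\sqrt n}=\frac{\sqrt n}{32}.
\]

Put $t_0=\sqrt n\,b/256$, and call $j$ \emph{bad} if $|a_j|>t_0$ or $|\zeta_j|>t_0$. Call it \emph{good} otherwise. For $|T|\le2k$, condition~\eqref{eq:residual} gives $\sum_{j\in T}a_j^2\le\|Q\Pi_T\|^2\le c\,nkb^2$. If $c<\epsilon/256^2$, fewer than $\epsilon k$ indices can have $|a_j|>t_0$. The expected number of indices with $|\zeta_j|>t_0$ is at most $2me^{-t_0^2/2}$. This is at most $\epsilon^2k$ for large $C$, because $nb^2\ge C\log(em/k)$. Hence, except with probability $2\epsilon$, we have $\kappa\ge\sqrt n/32$, there are fewer than $2\epsilon k$ bad indices, and every good index satisfies
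\[
|z_j-\kappa\beta_j|\le2t_0\le\kappa b/4 .
\]

\emph{The candidates.} Suppose this event holds in both groups. In the first group, every good index with $|\beta_j|\ge b$ ranks above every good index with $|\beta_j|<b/2$. If $S$ contains a good index of the second kind, it therefore contains all those of the first kind. If it does not, all its members with $|\beta_j|<b/2$ are bad. In either case $S$ contains at least $(1-2\epsilon)k$ variables with $|\beta_j|\ge b/2$. At least $(1-4\epsilon)k$ of these are good in the second group, where they have $|z_j|\ge\kappa b/4\ge t:=\sqrt n\,b/128$. Thus $R(t)$ contains at least $(1-\eta/4)k$ non-null variables.

\emph{The threshold.} The set $S$ is independent of the noise in the second group, whose index we again drop. Apply (F2) to $QE_S$, and to the projection of $E_S$ on the column space of $Q\Pi_S$, which has dimension at most $s$. Except with probability $\epsilon$,
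\[
\|E_S^\top QE_S-rI\|\le C_1\sqrt{nk},\qquad\|\Pi_S^\top QE_S\|\le C_1\sqrt k\,\|Q\Pi_S\| ,
\]
where $C_1$ depends only on $\eta$. Now use $\off(rI)=0$, $\|\off(A)\|\le2\|A\|$ and $\|Q\Pi_S\|^2\le c\,nh^2$. These give $\hat\Lambda\le C_2(\sqrt{nk}+c\,nh^2)$ and $M\le C_2\sqrt n$. Since $\tau\le ch^2$ and $s\le2k$, definition~\eqref{eq:B} gives $B\le C_3(\sqrt{nk}+c\,nh^2)$. The constants $C_2$ and $C_3$ depend only on $\alpha$ and $\eta$. Consequently, for $c$ small and $C$ large,
\[
\frac{B}{t^2}\le128^2C_3\,k\Big(\sqrt{\frac{k}{nh^4}}+c\Big)\le\frac{\eta\alpha k}{2}.
\]
It follows that
\[
d+B/t^2\le(1-\eta/2)\alpha k\le\alpha(1-\eta/4)^2k\le(\alpha-\delta)|R(t)| .
\]
So $t$ satisfies~\eqref{eq:filter} and $\hat R\supseteq R(t)$. The total failure probability is at most $5\epsilon<\eta$.
\end{proof}

\subsection{Lower bounds}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
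\emph{Part (i).} Let $T$ be a uniformly random subset of $K$ of size $\min(d,k)$, and use the model of Proposition~\ref{prop:untestable}. The data have law $P_K$ for every $T$, so $R$ is independent of $T$. Every variable is null with probability at least $\min(d,k)/k$. Averaging the false discovery rate over $T$ gives $\alpha\ge P_K(R\ne\emptyset)\min(d,k)/k$.

\emph{Part (ii).} Let $T$ be a uniformly random subset of $K$ of size $k_0$. For $j\in T$, put $X_j=H_j+E_j$, where $H_j$ and $E_j$ have independent normal entries with variances $\tau/2$ and $1-\tau/2$. Let the other variables be standard normal, and put
\[
Y=\frac{2b}{\tau}\sum_{j\in T}H_j+b\sum_{j\in K\setminus T}X_j+\text{Gaussian noise}.
\]
The first two terms have total variance at most $1/2+1/8$, so the noise can be chosen to make the variance of $Y$ equal to one. The data then have law $P_K$, and the variables in $T$ are null.

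Now condition $H$ on the event $\max_{j\in T}|H_j|^2\le\tau n$. The resulting model satisfies Assumption~\ref{as:main} with $\cU=\{0\}$. Its law differs from $P_K$ by at most $k\,\P[\chi^2_n>2n]\le ke^{-n/7}$ in total variation. Averaging over $T$ as in part (i) gives $(k_0/k)P_K(R\ne\emptyset)\le\alpha+ke^{-n/7}$.

\emph{Part (iii).} Let $u\in\R^m$ have entries $\pm1$ on $K$ and zero elsewhere. For each individual, draw independent standard normal $H,E_1,\dots,E_m$ and put
\[
X_j=\sqrt2\,b\,u_jH+E_j,\qquad Y=\frac{H}{\sqrt2}+\sum_{j\in K}b(1-u_j)E_j+\text{Gaussian noise}.
\]
The first two terms of $Y$ have total variance at most $1/2+4h^2\le1$, and we choose the noise so that $\Var(Y)=1$. Since $E_j$ is a function of $H$ and $X_j$, this is a model of the form~\eqref{eq:sem}. Its confounding has size $(1,0)$, and its non-null variables are those with $u_j=-1$.

In this model $\Cov(X,Y)=\beta$, as under $P_K$, and $\Cov(X)=I+2b^2uu^\top$. Call the law of the data $P^u$. Then $P^u=P^{-u}$, while every variable is null in at least one of these two models. Their false discovery proportions therefore add up to at least $1\{R\ne\emptyset\}$, and so
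\[
P^u(R\ne\emptyset)\le2\alpha\quad\text{for every }u .
\]

Let $\bar P$ be the average of $P^u$ over uniformly random signs. It remains to compare $\bar P$ with $P_K$. Let $\Sigma$ be the covariance of one observation $(X,Y)$ under $P_K$. Multiplying by $\Sigma^{-1/2}$ maps the two laws of one observation to $N(0,I)$ and $N(0,I+w_uw_u^\top)$, where $w_u=\sqrt2\,b\,\Sigma^{-1/2}(u,0)$. Their likelihood ratio at a point $\xi$ is $\E\exp(Z\ip{w_u}{\xi}-Z^2|w_u|^2/2)$, with $Z$ standard normal. Hence, with $u'$ an independent copy of $u$,
\[
1+\chi^2(\bar P,P_K)=\E\big(1-\ip{w_u}{w_{u'}}^2\big)^{-n/2},
\]
provided that $|\ip{w_u}{w_{u'}}|<1$. The upper left block of $\Sigma^{-1}$ is $I+\beta\beta^\top/(1-h^2)$. Put $W_1=\sum_ju_ju_j'$ and $W_2=\sum_ju_j'$. These are independent sums of $k$ random signs, and
\[
|\ip{w_u}{w_{u'}}|\le2b^2\Big(|W_1|+\frac{h^2}{1-h^2}|W_2|\Big)\le2b^2(|W_1|+|W_2|)\le\frac12 .
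\]
Let $\theta=nh^4/k$. The claim is trivial if $\theta>1/32$. Otherwise, the inequality $(1-q)^{-1/2}\le e^q$ for $0\le q\le1/4$ and (F3) give
\[
1+\chi^2(\bar P,P_K)\le\E e^{8nb^4(W_1^2+W_2^2)}\le\frac{1}{1-16\theta}\le1+32\theta .
\]
The total variation distance between $\bar P$ and $P_K$ is thus at most $\frac12\sqrt{32\theta}\le6\sqrt\theta$.

\emph{Part (iv).} If $|R|>2k$ then $\FDP(R)>1/2$, so this event has probability at most $2\alpha$. Hence $U=|R\cap K|\,1\{|R|\le2k\}$ satisfies $\E U\ge\E|R\cap K|-2\alpha k$.

Consider the reference law under which $K$ is uniform and, independently of $K$, all entries of $X$ and $Y$ are independent standard normals. The Kullback--Leibler divergence of the true joint law from it is $-\frac n2\log(1-h^2)\le nh^2$. Under the reference law, $R$ is independent of $K$. The expectation of a convex function of a sum is no larger under sampling without replacement than with replacement~\cite[Theorem 4]{hoeffding}. With $\lambda=\log(1+m/k)$, the reference expectation of $e^{\lambda U}$ is therefore at most
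\[
\Big(1+\frac{2k}{m}(e^\lambda-1)\Big)^k\le e^{2k}.
\]
The Donsker--Varadhan inequality gives $\lambda\,\E U\le nh^2+2k$, which proves the claim.
\end{proof}

\end{document}
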